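\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\Root}{Root}
\DeclareMathOperator{\ord}{ord}
\def\A{\mathcal{A}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\bT{\overline{T}}
\def\tB{\widetilde{B}}

\title[Cluster algebras arising from $2$-Calabi--Yau categories]
{Cluster algebras arising from arbitrary $2$-Calabi--Yau triangulated categories}
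\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13F60, 16G20, 18G80}

\begin{document}

\begin{abstract}
Let $T$ be a maximal rigid object in any Hom-finite $2$-Calabi--Yau triangulated category over any field. Loops and $2$-cycles are allowed, and cluster tilting objects need not exist. We show that there is a unique cluster map $M\mapsto X_M$ on the rigid objects reachable from $T$ which turns every pair of exchange triangles into an exchange relation. The $X_M$ are linearly independent Laurent polynomials with non-negative coefficients, and the Newton polytope of $X_M$ is computed from the submodules of $\Ext^1(T,M)$. The proof attaches to $T$ a skew-symmetrizable matrix, indexed by the classes of certain self-semistable bricks, which always obeys the Fomin--Zelevinsky mutation rule. As a consequence, the category has finitely many indecomposable rigid objects if and only if this matrix is of finite Cartan--Killing type.
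\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra in the sense of Fomin and Zelevinsky \cite{FZ1} is generated by a recursion made of binomial exchange relations. Its additive categorification replaces clusters by objects of a $2$-Calabi--Yau triangulated category $\C$, and exchange relations by pairs of triangles. The passage from the category back to the algebra is provided by the formula of Caldero and Chapoton \cite{CC}. Palu \cite{Pa} extended this formula to all Hom-finite $2$-Calabi--Yau categories with a cluster tilting object, and Plamondon \cite{Pl} extended it to a Hom-infinite setting. These characters give the exchange relation when the relevant extension space has dimension one.

Mutation itself needs no such hypothesis. Any indecomposable summand $M$ of a basic maximal rigid object can be replaced by a unique other object $M^*$, and there are exchange triangles
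\[
M\to E\to M^*\to M[1],\qquad M^*\to E'\to M\to M^*[1],
\]
see \cite{IY,BIRS}. A cluster map, a notion introduced in \cite{BIRS}, assigns rational functions to the rigid objects of one mutation class. It sends the summands of a maximal rigid object to independent variables, sends direct sums to products, and satisfies
\begin{equation}\label{Eq:ex}
X_MX_{M^*}=X_E+X_{E'}.
\end{equation}
In general three difficulties arise. There may be no cluster tilting object. A loop in the quiver makes $\dim\Ext^1(M,M^*)$ bigger than one. A $2$-cycle gives $E$ and $E'$ a common summand, and then the exchange matrices need not follow the Fomin--Zelevinsky rule. Buan, Marsh and Vatne \cite{BMV} showed that this rule survives the first two difficulties. Zhou and Zhu \cite{ZZ2} took up the question of defining a cluster character with respect to a maximal rigid object with loops. They constructed a map satisfying \eqref{Eq:ex} for cluster tubes, and obtained the cluster algebras of type $C$.

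Later work treats further families given by explicit presentations. Cluster tubes are studied further in \cite{FGL,Li}. Locally free Caldero--Chapoton formulas appear in \cite{GLS,Mo2} for algebras attached to symmetrizable Cartan matrices, and in \cite{LM} for gentle algebras attached to orbifolds. Demonet \cite{De} uses group actions, and Fei \cite{Fe2} uses ramified quivers with potential and monodromy characters.

The purpose of this paper is to construct the cluster map in general. Let $T$ be a basic maximal rigid object in any Hom-finite $2$-Calabi--Yau triangulated category over any field. We prove that there is a unique cluster map with $X_{T_i}=x_i$ on the objects reachable from $T$. Its values are linearly independent Laurent polynomials with non-negative integer coefficients, and the Newton polytope of $X_M$ is
\[
\ind_TM+\pi_T\bigl(\operatorname{conv}\{\underline{\dim}\,N\mid N\subseteq\Ext^1(T,M)\text{ a submodule}\}\bigr),
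\]
where $\pi_T$ is a skew-symmetric linear map read off from the exchange triangles of $T$ (Theorem \ref{Thm:main}). Behind this lies an ordinary cluster structure which is present in every such category. We enlarge the exchange matrix of $T$ to a skew-symmetrizable matrix $\tB_T$, indexed by the classes of certain bricks over $\End T$ which we call roots. The simple modules are among these bricks. We prove that $\tB_T$ always mutates by the Fomin--Zelevinsky rule (Theorem \ref{Thm:matrix}). After a monomial substitution, $X_M$ is a cluster monomial for a finite submatrix of $\tB_T$, with an explicit $g$-vector. Finally, $\C$ has finitely many indecomposable rigid objects if and only if $\tB_T$ is a finite matrix of finite type (Theorem \ref{Thm:finite}). Thus every such category has a Cartan--Killing type, as cluster tubes have type $C$.

Two limits of these results should be noted. We do not express the coefficients of $X_M$ as Euler characteristics. We also do not treat rigid objects which cannot be reached from $T$ by mutation.

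Several ingredients are adapted from earlier work. The index calculations follow \cite{DK,Pa,ZZ1}. Polytopes of submodules come from \cite{BKT,Fe1}. Our reflection functors are a form of the near Morita equivalence of \cite{BMR,KR}, and the argument for linear independence is that of \cite{CKLP}. The use of self-semistable bricks is suggested by the role of self-stable modules as incoming walls of stability scattering diagrams \cite{Br,Mo1}.

Section \ref{Sec:pre} collects the facts we need on cluster algebras and maximal rigid objects. In Section \ref{Sec:ind} we determine how indices, the map $\pi_T$ and polytopes of submodules change under mutation. Section \ref{Sec:root} introduces roots and proves the mutation rule for $\tB_T$. The cluster map is constructed in Section \ref{Sec:map}. The last section applies it to categories with finitely many indecomposable rigid objects.

\section{Preliminaries}\label{Sec:pre}

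Write $[a]_+=\max(a,0)$. Let $B=(b_{ij})$ be a finite skew-symmetrizable integer matrix. The mutation at $k$ of a seed $(\underline z,B)$ replaces $z_k$ by $z_k'$, where
\[
z_kz_k'=\prod_iz_i^{[b_{ik}]_+}+\prod_iz_i^{[-b_{ik}]_+}.
\]
It changes the sign of the $k$-th row and column of $B$, and for $i,j\ne k$ it replaces $b_{ij}$ by
\begin{equation}\label{Eq:FZ}
b_{ij}'=b_{ij}+[-b_{ik}]_+b_{kj}+b_{ik}[b_{kj}]_+.
\end{equation}
We denote by $\A(B)$ the resulting coefficient-free cluster algebra, and use the following facts about it.
\begin{enumerate}
\item[(C1)] Each cluster variable is a Laurent polynomial in each cluster \cite{FZ1}, with non-negative integer coefficients \cite{LS,GHKK}.
\item[(C2)] There are finitely many clusters if and only if $|b'_{ij}b'_{ji}|\le3$ for all $i,j$ and all $B'$ mutation equivalent to $B$. This holds if and only if the Cartan counterpart of some such $B'$ is a Cartan matrix of finite type \cite{FZ2}. We then say that $B$ is of \emph{finite type}.
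\item[(C3)] A cluster monomial is determined by its $g$-vector. When the initial seed is mutated at $k$, the $g$-vector changes by $g_k'=-g_k$ and $g_i'=g_i+[-b_{ik}]_+g_k+b_{ik}[g_k]_+$ for $i\neq k$. These are Conjectures 7.10 and 7.12 of \cite{FZ4}, proved in \cite{NZ,GHKK}.
\end{enumerate}

Throughout, $\Bbbk$ is a field, $D=\Hom_\Bbbk(-,\Bbbk)$, and $\dim$ means $\dim_\Bbbk$. We fix a Hom-finite Krull--Schmidt $\Bbbk$-linear triangulated category $\C$ with a bifunctorial isomorphism $\Hom(X,Y)\cong D\Hom(Y,X[2])$. Put $\Ext^1(X,Y)=\Hom(X,Y[1])$, so that $\Ext^1(X,Y)\cong D\Ext^1(Y,X)$. An object $U$ is \emph{rigid} if $\Ext^1(U,U)=0$. A rigid object $T$ is \emph{maximal rigid} if $T\oplus U$ is rigid only for $U\in\add T$. Let $T=T_1\oplus\dots\oplus T_n$ be a nonzero basic maximal rigid object, with each $T_i$ indecomposable.

The next two lemmas are known \cite{IY,BIRS,DK,ZZ1}. We include proofs because we make no assumption on $\Bbbk$.

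\begin{lem}\label{Lem:pres}
For each rigid object $U$ there is a triangle $U_1\xrightarrow{f}U_0\xrightarrow{g}U\xrightarrow{w}U_1[1]$ such that $U_0,U_1\in\add T$ have no common indecomposable summand.
\end{lem}

\begin{proof}
Let $g$ be a minimal right $\add T$-approximation. Then $f$ lies in the radical and $\Ext^1(T,U_1)=0$. Since $U$ is rigid, every map $U_1\to U$ factors through $f$. Let $s:U_1\to U_1[1]$. Since $\Ext^1(U_1,U_0)=0$, the map $s$ factors through $w$. Hence $s=wtf$ for some $t:U_0\to U$, and $wt\in\Ext^1(U_0,U_1)=0$. So $T\oplus U_1$ is rigid. So far we have used only the rigidity of $T$. Its maximality now gives $U_1\in\add T$.

For any $h:U_1\to U_0$ we have $gh=gbf$ for some $b\in\End U_0$. Hence $h=bf+fa$ for some $a\in\End U_1$. So every map $U_1\to U_0$ lies in the radical.
\end{proof}

Fix $k\in\{1,\dots,n\}$ and put $\bT=\bigoplus_{i\ne k}T_i$.

\begin{lem}\label{Lem:mut}
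Up to isomorphism there is a unique indecomposable $T_k^*\notin\add T$ such that $T'=\bT\oplus T_k^*$ is rigid. The object $T'$ is maximal rigid, and there are triangles
\[
T_k\to E\to T_k^*\to T_k[1],\qquad T_k^*\to E'\to T_k\to T_k^*[1]
\]
in which $T_k\to E$ and $E'\to T_k$ are minimal left and right $\add\bT$-approximations.
\end{lem}

\begin{proof}
Define $T_k^*$ by the first triangle. This triangle does not split, so $T_k^*\notin\add T$. By the dual of the first part of the preceding proof, $\bT\oplus T_k^*$ is rigid.

Let $U\notin\add T$ be indecomposable with $\bT\oplus U$ rigid, and take its triangle from Lemma \ref{Lem:pres}. Every map $U_1\to\bT$ factors through the radical map $f$. Hence $U_1=T_k^r$ with $r\ge1$. Then $U_0\in\add\bT$, and $f$ is a left $\add\bT$-approximation. So $(T_k^*)^r$ is a summand of $U$, and $U\cong T_k^*$. Applying this to a summand of $T_k^*$ shows that $T_k^*$ is indecomposable. This proves uniqueness, and $T'$ is maximal rigid because $\Ext^1(T_k^*,T_k)\ne0$. The dual argument and uniqueness give the second triangle.
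\end{proof}

We write $T'=\mu_k(T)$, and label $T_k^*$ by $k$. Whenever one mutation is discussed, the symbols $\bT,T',T_k^*,E,E'$ have this meaning. An object is \emph{reachable} if it lies in $\add T''$ for some $T''$ obtained from $T$ by finitely many mutations.

Let $K_0(T)$ be the split Grothendieck group of $\add T$, with basis $[T_1],\dots,[T_n]$. Let $\beta_1,\dots,\beta_n$ be the dual basis of $K_0(T)^*=\Hom(K_0(T),\Z)$. A subscript $\R$ denotes extension of scalars. We write $\theta_i=\beta_i(\theta)$ for $\theta\in K_0(T)_\R$, and $v(W)=v([W])$ for $v\in K_0(T)^*_\R$. Put
\[
b_k=[E]-[E'],\qquad d_k=\dim\Ext^1(T_k,T_k^*).
\]
The \emph{exchange matrix} $B_T$ has columns $b_1,\dots,b_n$; it is called $A_T$ in \cite{ZZ2}. Define
\[
\pi_T:K_0(T)_\R^*\to K_0(T)_\R,\qquad \pi_T(v)=\sum_{k=1}^n\frac{v(b_k)}{d_k}\,[T_k].
\]

We regard the finite-dimensional right $\End T$-modules as contravariant linear functors on $\add T$, and denote their category by $\md T$. The \emph{dimension vector} $\delta_V\in K_0(T)^*$ of a module $V$ is given by $\delta_V(W)=\dim V(W)$. Let $S_k$ be the simple module at $k$. The modules vanishing on $\bT$ are the modules over the local algebra
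\[
H_k=\End(T_k)/(\text{maps factoring through }\add\bT).
\]
For $U\in\C$ put $V_U=\Ext^1(-,U)\in\md T$, and write $\delta_U$ for its dimension vector. The second exchange triangle gives $V_{T_k^*}\cong H_k$. Hence $\dim H_k=d_k$ and $\delta_{T_k^*}=d_k\beta_k$.

\section{Index and polytopes of submodules}\label{Sec:ind}

For a rigid object $U$, choose a triangle $U_1\to U_0\to U\to U_1[1]$ with $U_0,U_1\in\add T$, and put
\[
\ind_TU=[U_0]-[U_1],\qquad \coind_TU=-\ind_TU[1].
\]
The choice does not matter, because $U_0\to U$ is always a right $\add T$-approximation.

Define isomorphisms $\phi,\psi:K_0(T)\to K_0(T')$ which fix $[T_i]$ for $i\neq k$ and satisfy
\[
\phi[T_k]=[E']-[T_k^*],\qquad \psi[T_k]=[E]-[T_k^*].
\]
Both fix $b_k$, and $\psi(\theta)=\phi(\theta)+\theta_kb_k$. We shall often interchange $T$ and $T'$. This interchanges $E$ and $E'$, preserves $d_k$, and replaces $b_k,\phi,\psi$ by $-b_k,\psi^{-1},\phi^{-1}$.

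\begin{lem}\label{Lem:index}
Let $U$ be rigid, $g=(\ind_TU)_k$ and $c=(\coind_TU)_k$. Then
\[
\ind_{T'}U=\phi(\ind_TU)-[-g]_+b_k,\qquad \coind_{T'}U=\phi(\coind_TU)+[c]_+b_k.
\]
\end{lem}

\begin{proof}
Take the triangle of Lemma \ref{Lem:pres}. If $g\ge0$, then $U_0=T_k^g\oplus W$ with $W,U_1\in\add\bT$. By the octahedral axiom, the cocone $Y$ of the composite $(E')^g\oplus W\to U_0\to U$ lies in a triangle $(T_k^*)^g\to Y\to U_1\to(T_k^*)^g[1]$, which splits. So $\ind_{T'}U=\phi(\ind_TU)$.

If $g=-r\le0$, then $U_1=T_k^r\oplus W$ with $W,U_0\in\add\bT$. In the same way, the cone of $U[-1]\to U_1\to E^r\oplus W$ is $U_0\oplus(T_k^*)^r$. So $\ind_{T'}U=\psi(\ind_TU)$. This proves the first formula. The second is the first applied to $U[1]$.
\end{proof}

\begin{lem}\label{Lem:dim}
With the same notation, consider the exact sequence
\[
\Ext^1(T_k,U)\to\Ext^1(E',U)\to\Ext^1(T_k^*,U).
\]
The kernel of the first map has dimension $d_k[-g]_+$. The cokernel of the second has dimension $d_k[c]_+$. In particular,
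\begin{equation}\label{Eq:dim}
\dim\Ext^1(T_k\oplus T_k^*,U)=\delta_U(E')+d_k\bigl([-g]_++[c]_+\bigr).
\end{equation}
\end{lem}

\begin{proof}
The kernel is the quotient of $\Hom(T_k^*,U)$ by the maps factoring through $T_k^*\to E'$. The latter is a left $\add T$-approximation. So these are the maps factoring through $\add T$, or equivalently through $U_0\to U$. The quotient is therefore the kernel of $\Ext^1(T_k^*,U_1)\to\Ext^1(T_k^*,U_0)$. As $T_k$ is a summand of at most one of $U_0$ and $U_1$, its dimension is $d_k[-g]_+$.

The cokernel is dual to the kernel of $\Ext^1(U,T_k^*)\to\Ext^1(U,E')$. Since $E'\to T_k$ is a right $\add T'$-approximation, this is the quotient of $\Hom(U,T_k)$ by the maps factoring through $\add T'$. Lemma \ref{Lem:pres} for $T'$ and $U[1]$ gives a triangle $U\to U^0\to U^1\to U[1]$, where $U^0,U^1\in\add T'$ have no common summand. The quotient is then the kernel of $\Ext^1(U^1,T_k)\to\Ext^1(U^0,T_k)$. By Lemma \ref{Lem:index}, the coefficient of $[T_k^*]$ in $[U^0]-[U^1]$ is $-c$. So this kernel has dimension $d_k[c]_+$.
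\end{proof}

\begin{prop}\label{Prop:pi}
\begin{enumerate}
\item For every rigid object $U$ we have $\pi_T(\delta_U)=\coind_TU-\ind_TU$.
\item We have $u(\pi_Tv)=-v(\pi_Tu)$ for all $u,v\in K_0(T)_\R^*$.
\item We have $\pi_{T'}(v')=\phi\pi_T(v'\circ\phi)=\psi\pi_T(v'\circ\psi)$ for all $v'\in K_0(T')_\R^*$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Interchanging $T$ and $T'$ changes the signs of $g$ and $c$. So the left side of \eqref{Eq:dim} also equals $\delta_U(E)+d_k([g]_++[-c]_+)$. Subtracting gives $\delta_U(b_k)=d_k(c-g)$, for every $k$.

(2) Taking $U=T_k^*$ in (1), we get
\begin{equation}\label{Eq:simple}
\pi_T(d_k\beta_k)=-b_k.
\end{equation}
Hence $u(\pi_T\beta_k)=-u(b_k)/d_k=-\beta_k(\pi_Tu)$ for all $u$ and $k$.

(3) Let $U$ be rigid, let $v'$ be the dimension vector of $\Ext^1(-,U)\in\md T'$, and put $s=[-g]_++[c]_+$. Equation \eqref{Eq:dim} says that $v'\circ\phi=\delta_U-sd_k\beta_k$. By (1), \eqref{Eq:simple} and Lemma \ref{Lem:index},
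\[
\phi\pi_T(v'\circ\phi)=\phi(\coind_TU-\ind_TU)+sb_k=\coind_{T'}U-\ind_{T'}U=\pi_{T'}(v').
\]
Such vectors $v'$ span $K_0(T')^*_\R$, since the new summands of the $n$ mutations of $T'$ give positive multiples of the dual basis vectors. The formula with $\psi$ follows by interchanging $T$ and $T'$.
\end{proof}

For $V\in\md T$ let $P(V)$ be the convex hull of the vectors $\delta_N$, where $N$ runs through the submodules of $V$. Its support function is
\[
h_V(\theta)=\max_{N\subseteq V}\delta_N(\theta),\qquad\theta\in K_0(T)_\R.
\]

\begin{lem}\label{Lem:support}
Let $V\in\md T$ and $V'\in\md T'$ have the same restriction to $\add\bT$. Suppose that $V(T_k)\to V(E')=V'(E')\to V'(T_k^*)$ is exact, and let $\kappa$ be the dimension of the kernel of the first map. If $\theta_k\ge0$, then
\[
h_V(\theta)=h_{V'}(\phi\theta)+\kappa\theta_k.
\]
\end{lem}

\begin{proof}
Let $L$ be a submodule of the common restriction. Every map $\bT\to T_k$ factors through $E'\to T_k$. So there is a largest submodule $N\subseteq V$ restricting to $L$, and $N(T_k)$ is the preimage of $L(E')$. Dually, there is a smallest submodule $N'\subseteq V'$ restricting to $L$, and $N'(T_k^*)$ is the image of $L(E')$. By exactness,
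\[
\dim N(T_k)=\kappa+\dim L(E')-\dim N'(T_k^*).
\]
Thus $\delta_N(\theta)=\delta_{N'}(\phi\theta)+\kappa\theta_k$. Since $\theta_k\ge0$ and $(\phi\theta)_k\le0$, the two maxima are attained on submodules of these two forms.
\end{proof}

For $v\in K_0(T)^*_\R$ define $v'=\mu_k(v)\in K_0(T')^*_\R$ by $v'(T_i)=v(T_i)$ for $i\ne k$ and
\[
v(T_k)+v'(T_k^*)=\min\bigl(v(E),v(E')\bigr).
\]
The mutation from $T'$ to $T$ gives the inverse map. We have
\begin{equation}\label{Eq:trop}
v'\circ\phi=v+[-v(b_k)]_+\beta_k,\qquad v'\circ\psi=v+[v(b_k)]_+\beta_k.
\end{equation}

\begin{prop}\label{Prop:nu}
For a rigid object $U$ and $v\in K_0(T)_\R^*$ put
\[
\nu_T(v,U)=v(\ind_TU)-h_{V_U}(\pi_Tv).
\]
Then $\nu_T(v,U)$ is the minimum of $v$ on the polytope $\ind_TU+\pi_T(P(V_U))$. Moreover, $\nu_{T'}(\mu_k(v),U)=\nu_T(v,U)$.
\end{prop}

\begin{proof}
The first assertion follows from Proposition \ref{Prop:pi}(2). For the second we may assume $v(b_k)\ge0$, by interchanging $T$ and $T'$ if necessary. Put $v'=\mu_k(v)$ and $\theta=\pi_Tv$. Then $v'\circ\phi=v$, $\pi_{T'}v'=\phi\theta$ and $\theta_k=v(b_k)/d_k\ge0$. On passing from $T$ to $T'$, the first term in the definition of $\nu$ decreases by $[-g]_+v(b_k)$, by Lemma \ref{Lem:index}. The support function decreases by $d_k[-g]_+\theta_k$, by Lemmas \ref{Lem:dim} and \ref{Lem:support}. These two amounts are equal.
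\end{proof}

\begin{lem}\label{Lem:sign}
Let $M$ and $U$ be rigid, and let $N\subseteq V_M$ be a submodule. If $\Ext^1(U,M)=0$, then $\delta_N(\ind_TU)\le0$. If $N\ne0$, then $\delta_N(\ind_TM)<0$.
\end{lem}

\begin{proof}
If $\Ext^1(U,M)=0$, then $V_M(U_0)\to V_M(U_1)$ is injective, and so is $N(U_0)\to N(U_1)$. This proves the first assertion. Now let $U=M$. On $\add T$ there is an exact sequence
\[
0\to V_M\to\Hom(-,U_1[2])\to\Hom(-,U_0[2]).
\]
For $W\in\add T$ we have $\Hom(-,W[2])\cong D\Hom(W,-)$, and the space of morphisms from $N$ to this module is $DN(W)$. So the cokernel of $N(U_0)\to N(U_1)$ is dual to $\Hom(N,V_M)$, which is nonzero if $N\neq0$.
\end{proof}

\section{Mutation of roots}\label{Sec:root}

We first compare $\md T$ with $\md T'$. Let $S_k'$ be the simple module at $k$ in $\md T'$, and put
\[
\F=\{V\in\md T\mid\Hom(S_k,V)=0\},\qquad \G=\{W\in\md T'\mid\Hom(W,S_k')=0\}.
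\]
Both classes are closed under extensions. The kernel of $V(T_k)\to V(E')$ is the largest submodule of $V$ vanishing on $\bT$. So $V\in\F$ if and only if this map is injective. Dually, $W\in\G$ if and only if $W(E')\to W(T_k^*)$ is surjective.

A module $V$ is \emph{$\theta$-semistable} if $\delta_V(\theta)=0=h_V(\theta)$.

\begin{lem}\label{Lem:refl}
There are mutually inverse $\Bbbk$-linear equivalences $\Phi:\F\to\G$ and $\Psi:\G\to\F$ which preserve short exact sequences and satisfy $\delta_{\Phi V}\circ\phi=\delta_V$. If $\theta_k\ge0$, then $V\in\F$ is $\theta$-semistable if and only if $\Phi V$ is $\phi\theta$-semistable.
\end{lem}

\begin{proof}
The bimodule $\Hom(T',T)$ defines an adjoint pair between $\md T$ and $\md T'$:
\[
(\Phi V)(Y)=V\otimes_{\add T}\Hom(Y,-),\qquad(\Psi W)(Z)=\Hom_{\md T'}(\Hom(-,Z),W).
\]
By the Yoneda lemma, both functors preserve the restriction to $\add\bT$, and the unit and counit restrict to identities there. The second exchange triangle gives exact sequences
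\begin{gather*}
\Hom(T_k,-)\to\Hom(E',-)\to\Hom(T_k^*,-)\to0\quad\text{on }\add T,\\
\Hom(-,T_k^*)\to\Hom(-,E')\to\Hom(-,T_k)\to0\quad\text{on }\add T'.
\end{gather*}
Hence there are exact sequences
\[
V(T_k)\to V(E')\to(\Phi V)(T_k^*)\to0,\qquad 0\to(\Psi W)(T_k)\to W(E')\to W(T_k^*).
\]
They show that $\Phi V\in\G$ and $\Psi W\in\F$. They also show that the unit is invertible on $\F$, that the counit is invertible on $\G$, and that $\delta_{\Phi V}\circ\phi=\delta_V$ on $\F$.

The functor $\Phi$ is right exact, and on $\F$ it acts linearly on dimension vectors. So it preserves short exact sequences with terms in $\F$. The same argument applies to the left exact functor $\Psi$ on $\G$. The last assertion is Lemma \ref{Lem:support} with $\kappa=0$.
\end{proof}

A \emph{brick} is a module $S$ such that $\End S$ is a division ring. Let $\Filt S$ be the full subcategory of modules having a finite filtration with all factors isomorphic to $S$.

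\begin{defn}\label{Defn:root}
A \emph{root} of $T$ is a pair $\rho=(v,d)\in K_0(T)^*\times\Z_{>0}$ with $d\,\pi_T(v)\in K_0(T)$, for which there is a brick $S\in\md T$ such that
\begin{enumerate}
\item $v=\delta_S/\dim\End S$;
\item $S$ is $\pi_T(v)$-semistable;
\item $\Filt S$ is $\Bbbk$-linearly equivalent to $\md H$ for a local algebra $H$ of dimension $d$.
\end{enumerate}
We write $v=v_\rho$ and $d=d_\rho$. The set of roots is denoted by $\Root(T)$.
\end{defn}

The vector $v_\rho$ is nonzero and has non-negative coordinates. The algebra $H$ is determined by $S$ up to isomorphism, since it is local. By \eqref{Eq:simple}, and since $\Filt S_k=\md H_k$, the pair
\[
\alpha_k=(\beta_k,d_k)
\]
is a root. We call $\alpha_1,\dots,\alpha_n$ the \emph{simple roots}, and write $\alpha_i'=(\beta_i',d_i')$ for those of $T'$.

The next statement is the key step. It is analogous to the fact that a simple reflection permutes all positive roots but one.

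\begin{prop}\label{Prop:root}
There is a bijection $\sigma_k:\Root(T)\to\Root(T')$ given by
\[
\sigma_k(\alpha_k)=\alpha_k',\qquad\sigma_k(v,d)=(\mu_k(v),d)\quad\text{for }(v,d)\ne\alpha_k.
\]
\end{prop}

\begin{proof}
Let $(v,d)\ne\alpha_k$ be a root with brick $S$. The only brick over the local algebra $H_k$ is $S_k$, and it gives the root $\alpha_k$. So $S$ does not vanish on $\bT$. Put $\theta=\pi_T(v)$ and $v'=\mu_k(v)$. One of the following holds:
\begin{enumerate}
\item[(i)] $\theta_k\ge0$ and $\Hom(S_k,S)=0$;
\item[(ii)] $\theta_k\le0$ and $\Hom(S,S_k)=0$.
\end{enumerate}
Indeed, if $\theta_k\ne0$ this follows from semistability. If $\theta_k=0$, it follows because a brick other than $S_k$ cannot have $S_k$ both as a submodule and as a quotient.

In case (i) put $S'=\Phi S$. By Lemma \ref{Lem:refl}, $\End S'\cong\End S$ and $\Filt S'\simeq\Filt S$. As $v(b_k)\ge0$, we have $v'\circ\phi=v$ by \eqref{Eq:trop}. Hence $v'=\delta_{S'}/\dim\End S'$. Also $\pi_{T'}(v')=\phi\theta$ by Proposition \ref{Prop:pi}(3). So $d\,\pi_{T'}(v')$ is integral, and $S'$ is $\pi_{T'}(v')$-semistable by Lemma \ref{Lem:refl}. Thus $(v',d)$ is a root.

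In case (ii) we apply Lemma \ref{Lem:refl} to the mutation from $T'$ to $T$. Now $S$ belongs to the class $\G$ of that mutation. It corresponds to a brick $S'\in\md T'$ with $\End S'\cong\End S$, $\Filt S'\simeq\Filt S$ and $\delta_{S'}\circ\psi=\delta_S$. Here $v'\circ\psi=v$, so $v'=\delta_{S'}/\dim\End S'$ and $\pi_{T'}(v')=\psi\theta$. Since $(\psi\theta)_k\ge0$, the brick $S'$ is $\psi\theta$-semistable. Again $(v',d)$ is a root.

In both cases $v'(\bT)=v(\bT)>0$, so $(v',d)\ne\alpha_k'$. The same construction for $T'$ therefore gives the inverse of $\sigma_k$.
\end{proof}

Define the possibly infinite matrix $\tB_T=(b_{\rho\tau})_{\rho,\tau\in\Root(T)}$ by
\[
b_{\rho\tau}=d_\tau\,\omega_T(v_\rho,v_\tau),\qquad\text{where }\omega_T(u,v)=-u(\pi_Tv).
\]
By \eqref{Eq:simple},
\begin{equation}\label{Eq:column}
b_{\rho\alpha_k}=v_\rho(b_k)=v_\rho(E)-v_\rho(E').
\end{equation}
In particular, the restriction of $\tB_T$ to the simple roots is $B_T$.

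\begin{thm}\label{Thm:matrix}
The matrix $\tB_T$ is a skew-symmetrizable integer matrix. If roots are identified by $\sigma_k$, then $\tB_{\mu_k(T)}$ is the Fomin--Zelevinsky mutation of $\tB_T$ at $\alpha_k$.
\end{thm}

\begin{proof}
The entries are integers by Definition \ref{Defn:root}. By Proposition \ref{Prop:pi}(2) we have $d_\rho b_{\rho\tau}=-d_\tau b_{\tau\rho}$.

Write $\alpha=\alpha_k$. The bijection $\sigma_k$ preserves the numbers $d_\rho$. Proposition \ref{Prop:pi}(3) gives $\omega_{T'}(u',v')=\omega_T(u'\circ\phi,v'\circ\phi)$. By \eqref{Eq:trop} and \eqref{Eq:column},
\[
\beta_k'\circ\phi=-\beta_k,\qquad \mu_k(v_\rho)\circ\phi=v_\rho+[-b_{\rho\alpha}]_+\beta_k\quad(\rho\ne\alpha).
\]
So the row and column of $\alpha$ change sign. For $\rho,\tau\ne\alpha$ the new entry is
\[
b_{\rho\tau}+[-b_{\rho\alpha}]_+b_{\alpha\tau}+\frac{d_\tau}{d_\alpha}\,b_{\rho\alpha}[-b_{\tau\alpha}]_+
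=b_{\rho\tau}+[-b_{\rho\alpha}]_+b_{\alpha\tau}+b_{\rho\alpha}[b_{\alpha\tau}]_+,
\]
as in \eqref{Eq:FZ}.
\end{proof}

\section{The cluster map}\label{Sec:map}

Consider a sequence of mutations $T=T^0,T^1,\dots,T^m$, where $T^s=\mu_{k_s}(T^{s-1})$. Attach indeterminates $x_i^0=x_i$ to the summands of $T$. Attach $x_i^s\in\Q(x)=\Q(x_1,\dots,x_n)$ to the summands $T_i^s$ of $T^s$ recursively, by means of \eqref{Eq:ex}. Each $\underline x^s=(x^s_1,\dots,x^s_n)$ freely generates $\Q(x)$. We must show that $x_i^s$ depends only on the object $T_i^s$.

Let $\Gamma\subseteq\Root(T)$ be a finite set containing the simple roots, and let $\tB_\Gamma$ be the corresponding submatrix of $\tB_T$. Let $(z_\rho)_{\rho\in \Gamma}$ be the initial cluster of $\A(\tB_\Gamma)$. Put
\[
\iota(x_i)=\prod_{\rho\in \Gamma}z_\rho^{v_\rho(T_i)}.
\]
These $n$ monomials, together with the $z_\rho$ for $\rho$ not simple, form a basis of the group of Laurent monomials in the $z_\rho$. So $\iota$ extends to an embedding $\Q(x)\to\Q(z)$. Moreover, if $\iota(f)$ is a Laurent polynomial with non-negative integer coefficients, then so is $f$.

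Let $\Gamma^s\subseteq\Root(T^s)$ be the image of $\Gamma$ under $\sigma_{k_s}\cdots\sigma_{k_1}$. We call $\Gamma$ \emph{large} for the sequence if every $\Gamma^s$ contains the simple roots of $T^s$. Since the maps $\sigma_k$ are bijections, this holds as soon as $\Gamma$ contains a certain finite set. Assume it holds. By Theorem \ref{Thm:matrix}, successive mutation at the simple roots with labels $k_1,\dots,k_m$ gives seeds $((z_\rho^s)_{\rho\in \Gamma^s},\tB_{\Gamma^s})$ of $\A(\tB_\Gamma)$.

\begin{lem}\label{Lem:monomial}
For all $s$ and $i$ we have
\[
\iota(x_i^s)=\prod_{\rho\in \Gamma^s}(z_\rho^s)^{v_\rho(T_i^s)}.
\]
In particular $x_i^s\in\Z_{\ge0}[x_1^{\pm1},\dots,x_n^{\pm1}]$.
\end{lem}

\begin{proof}
We use induction on $s$, and drop the superscripts in the inductive step. Write $\alpha=\alpha_k$. By \eqref{Eq:column}, the image under $\iota$ of the right side of \eqref{Eq:ex} is
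\begin{align*}
\prod_\rho z_\rho^{v_\rho(E)}+\prod_\rho z_\rho^{v_\rho(E')}
&=\Bigl(\prod_\rho z_\rho^{[b_{\rho\alpha}]_+}+\prod_\rho z_\rho^{[-b_{\rho\alpha}]_+}\Bigr)\prod_{\rho\ne\alpha}z_\rho^{\min(v_\rho(E),v_\rho(E'))}\\
&=\Bigl(z_\alpha\prod_{\rho\ne\alpha}z_\rho^{v_\rho(T_k)}\Bigr)\Bigl(z_\alpha'\prod_{\rho\ne\alpha}z_\rho^{\mu_k(v_\rho)(T_k^*)}\Bigr).
\end{align*}
The first factor is $\iota(x_k)$, so the formula holds for $T_k^*$. For $i\ne k$ neither side of the formula changes. All exponents are non-negative by Proposition \ref{Prop:root}. So $\iota(x_i^s)$ is a cluster monomial, and (C1) applies.
\end{proof}

For $v\in K_0(T)_\R^*$ and a nonzero Laurent polynomial $f$ in $x_1,\dots,x_n$, let $\ord_vf$ be the minimum of $v$ on the exponents of $f$. Here exponents are viewed as elements of $K_0(T)$.

\begin{lem}\label{Lem:newton}
Let $M=\bigoplus_i(T_i^m)^{a_i}$ and $f=\prod_i(x_i^m)^{a_i}$. For every $v\in K_0(T)_\R^*$,
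\[
\ord_vf=\bigl(\mu_{k_m}\cdots\mu_{k_1}(v)\bigr)(M)=\nu_T(v,M).
\]
Hence the Newton polytope of $f$ is $\ind_TM+\pi_T(P(V_M))$.
\end{lem}

\begin{proof}
Define $v^s\in K_0(T^s)^*_\R$ by $v^s(T_i^s)=\ord_vx_i^s$. By Lemma \ref{Lem:monomial} there is no cancellation in \eqref{Eq:ex}, so $v^s=\mu_{k_s}(v^{s-1})$. This is the first equality. Since $\Ext^1(T^m,M)=0$, we have $v^m(M)=\nu_{T^m}(v^m,M)$. The rest follows from Proposition \ref{Prop:nu}.
\end{proof}

We can now prove the main result.

\begin{thm}\label{Thm:main}
There is a unique map $M\mapsto X_M$ from the isomorphism classes of reachable objects to $\Q(x)$ such that $X_{T_i}=x_i$, such that $X_{M\oplus N}=X_MX_N$ whenever $M\oplus N$ is reachable, and such that \eqref{Eq:ex} holds for every mutation of a reachable maximal rigid object. It has the following properties.
\begin{enumerate}
\item $X_M$ lies in $\Z_{\ge0}[x_1^{\pm1},\dots,x_n^{\pm1}]$, and its Newton polytope is $\ind_TM+\pi_T(P(V_M))$.
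\item For each reachable basic maximal rigid object $T''$, the elements $X_{T''_i}$ freely generate $\Q(x)$. Written in these generators, $X$ is the map attached to $T''$.
\item The $X_M$ are linearly independent over $\Q$.
\item For every sufficiently large finite $\Gamma\subseteq\Root(T)$, the element $\iota(X_M)$ is the cluster monomial of $\A(\tB_\Gamma)$ with $g$-vector $\bigl(v_\rho(\coind_TM)\bigr)_{\rho\in \Gamma}$.
\end{enumerate}
\end{thm}

\begin{proof}
First suppose that a sequence of mutations satisfies $T_j^m\cong T_i$. Since $V_{T_i}=0$, Lemmas \ref{Lem:monomial} and \ref{Lem:newton} give $x_j^m=ax_i$ for a positive integer $a$. The relation \eqref{Eq:ex} is unchanged when a mutation is reversed. So the same lemmas apply to the reversed sequence, with initial variables $\underline x^m$. They show that $a^{-1}$ is an integer. Hence $x_j^m=x_i$.

Now suppose that two sequences starting at $T$ end at objects with a common indecomposable summand. Apply the last paragraph to the reverse of the first sequence followed by the second. It shows that both sequences attach the same element to that summand. So $X$ is well defined on indecomposable objects, and we extend it multiplicatively. Uniqueness is clear, and it implies (2). Assertion (1) is contained in Lemmas \ref{Lem:monomial} and \ref{Lem:newton}.

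(3) We claim that if $M\notin\add T$, then every exponent of $X_M$ has a negative coordinate. By (1), such an exponent has the form $\ind_TM+\pi_T(e)$ with $e\in P(V_M)$. If $e=0$, the claim follows from Lemma \ref{Lem:pres}. If $e\ne0$, then Proposition \ref{Prop:pi}(2) and Lemma \ref{Lem:sign} give
\[
e\bigl(\ind_TM+\pi_T(e)\bigr)=e(\ind_TM)<0.
\]
Since $e$ has non-negative coordinates, the claim follows.

Given a linear relation involving $X_{M_0}$, choose a reachable $T''$ with $M_0\in\add T''$, and expand the relation in the $X_{T''_i}$. By (2) and the claim, the monomial $X_{M_0}$ occurs in no other $X_M$. So its coefficient is zero.

(4) Choose a sequence with $M\in\add T^m$, and let $\Gamma$ be large for it. By Lemma \ref{Lem:monomial}, $\iota(X_M)$ is a monomial in the last cluster, with exponents $v_\rho(M)=v_\rho(\coind_{T^m}M)$. It remains to show that the vector $(v_\rho(\coind_TM))_\rho$ transforms by the rule in (C3). Put $c=(\coind_TM)_k$, which is its coordinate at $\alpha=\alpha_k$. This coordinate changes sign under mutation. For $\rho\ne\alpha$, Lemma \ref{Lem:index}, \eqref{Eq:trop} and \eqref{Eq:column} give
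\[
\mu_k(v_\rho)(\coind_{T'}M)=v_\rho(\coind_TM)+[-b_{\rho\alpha}]_+c+b_{\rho\alpha}[c]_+.\qedhere
\]
\end{proof}

By uniqueness, $X$ is the map of \cite{ZZ2} when $\C$ is a cluster tube and $T$ is the object used there. When Palu's character is defined and all $d_k$ in the mutation class equal $1$, it likewise agrees with $X$ on reachable objects, once it is normalized to send $T_i$ to $x_i$.

\begin{cor}\label{Cor:finite}
If $T[1]$ is obtained from $T$ by $m$ mutations, then $T$ has at most $m$ roots. In this case $\iota$ embeds the algebra generated by all $X_M$ into the cluster algebra $\A(\tB_T)$, and sends every $X_M$ to a cluster monomial.
\end{cor}

\begin{proof}
Follow a root $(v,d)$ along the sequence. Suppose it is never the simple root at which the mutation takes place. Then its final vector is $\mu_{k_m}\cdots\mu_{k_1}(v)$. By Lemma \ref{Lem:newton}, the value of this vector on $T_i[1]$ is
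\[
\nu_T(v,T_i[1])\le v(\ind_TT_i[1])=-v(T_i).
\]
This is negative for some $i$, which is impossible for a root. Each step accounts for exactly one root, so there are at most $m$ roots. Now take $\Gamma=\Root(T)$.
\end{proof}

\begin{cor}\label{Cor:BMV}
Suppose that $E$ and $E'$ have no common summand for any mutation of a reachable maximal rigid object. Then $X$ is a bijection from the isomorphism classes of reachable objects to the cluster monomials of $\A(B_T)$. It sends indecomposable objects to cluster variables, and basic maximal rigid objects to clusters.
\end{cor}

\begin{proof}
The hypothesis gives $\mu_k(\beta_i)=\beta_i'$ for $i\ne k$. The only root of $T'$ with vector $\beta_i'$ is $\alpha_i'$. So the maps $\sigma_k$ preserve simple roots, and the set of simple roots is large for every sequence. For this set $\iota$ is the identity. Apply Lemma \ref{Lem:monomial} and Theorem \ref{Thm:main}(3).
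\end{proof}

\begin{exm}
The effect of a $2$-cycle can be seen in the recurrence $x_{s-1}x_{s+1}=x_s^2+x_s$. It describes mutations with $n=2$ whose middle terms are $\bT^2$ and $\bT$. Here $\mu_1(\beta_2)=\beta_1'+\beta_2'$ and $\mu_1(\beta_1+\beta_2)=\beta_2'$, so one non-simple root is needed. Lemma \ref{Lem:monomial} becomes the substitution $x_s=z_sz_{s+1}$, where $z_{s-1}z_{s+2}=z_sz_{s+1}+1$. The $z_s$ are cluster variables of affine type $\widetilde A_2$.
\end{exm}

\section{Cluster complexes of finite type}\label{Sec:fin}

The \emph{cluster complex} $\Delta(\C)$ has the isomorphism classes of indecomposable rigid objects as vertices, and those of basic rigid objects as simplices. We now extend the finite type criterion (C2) to these complexes.

\begin{thm}\label{Thm:finite}
The following conditions are equivalent.
\begin{enumerate}
\item $\Delta(\C)$ is finite.
\item Only finitely many basic maximal rigid objects are reachable from $T$.
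\item $\Root(T)$ is finite, and $\tB_T$ is of finite type.
\end{enumerate}
If they hold, then every rigid object is reachable, and the Cartan--Killing type of $\tB_T$ depends only on $\C$.
\end{thm}

The proof uses three lemmas. For a reachable basic maximal rigid object $T''$, let $C(T'')\subseteq K_0(T)_\R$ be the cone spanned by the indices of its summands. The first lemma is the counterpart of a standard fact of $\tau$-tilting theory \cite{DIJ}.

\begin{lem}\label{Lem:cover}
If $U$ is rigid and $\ind_TU\in C(T'')$, then $U\in\add T''$. If (2) holds, then the cones $C(T'')$ cover $K_0(T)_\R$.
\end{lem}

\begin{proof}
Composing the maps of Lemma \ref{Lem:index} gives a positively homogeneous homeomorphism $K_0(T'')_\R\to K_0(T)_\R$. It sends $\ind_{T''}U$ to $\ind_TU$ for every rigid $U$. Since the index is additive, it is linear on the cone spanned by the indices of the summands of any rigid object. So $C(T'')$ is the image of the positive orthant, and is a simplicial cone of dimension $n$. If it contains $\ind_TU$, then $\ind_{T''}U$ has non-negative coordinates, and $U\in\add T''$ by Lemma \ref{Lem:pres}.

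The same homeomorphism shows that $C(T'')$ and $C(\mu_k(T''))$ lie on opposite sides of a common facet. Under (2), the union of the cones is therefore a closed set with non-empty interior, whose boundary lies in finitely many subspaces of codimension two. The complement of these subspaces is connected, so the union is the whole space.
\end{proof}

\begin{lem}\label{Lem:zero}
Assume (2). If $v\in K_0(T)^*$ satisfies $\ord_vX_M\le0$ for all reachable $M$, then $v=0$.
\end{lem}

\begin{proof}
By Lemma \ref{Lem:cover}, after replacing $v$ by a positive multiple we have $\theta:=\pi_Tv=\ind_TU$ for some rigid $U$. Suppose $\theta\in C(T'')$ and $M\in\add T''$. Then $U\in\add T''$, so $h_{V_M}(\theta)=0$ by Lemma \ref{Lem:sign}. By Lemma \ref{Lem:newton}, $v(\ind_TM)=\ord_vX_M\le0$. Thus $v\le0$ on all cones containing $\theta$. These cones cover a neighbourhood of $\theta$, and $v(\theta)=0$. Hence $v=0$.
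\end{proof}

\begin{lem}\label{Lem:degree}
Let $(\underline w,B)$ be a seed with $p=|b_{12}|$, $q=|b_{21}|$ and $pq\ge4$. Give $w_1$ degree $q$, give $w_2$ degree $2$, and give the other $w_i$ degree $0$. For a nonzero Laurent polynomial $f$ in $\underline w$, let $\deg f$ be the largest degree of a monomial of $f$. Then $\deg f\ge0$ for all nonzero $f\in\A(B)$.
\end{lem}

\begin{proof}
View $f$ as a Laurent polynomial in $w_1,w_2$ over the field generated by the other variables. Choose an exponent $(m_1,m_2)$ of $f$ which is minimal in the componentwise order. Since $f$ remains Laurent after mutation at $1$, the coefficient of $w_1^{m_1}$ is divisible by the $[-m_1]_+$-th power of the exchange binomial of $w_1$. The lowest power of $w_2$ in this coefficient is $m_2$. So the highest is at least $m_2+q[-m_1]_+$. This and the symmetric argument give
\[
\deg f\ge qm_1+2m_2+2q[-m_1]_+,\qquad \deg f\ge qm_1+2m_2+pq[-m_2]_+.
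\]
The average of the two right sides is non-negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:finite}]
Clearly (1) implies (2). Assume (2). By Lemma \ref{Lem:cover} every rigid object is reachable, so (1) holds. In particular $T[1]$ is reachable, and $\Root(T)$ is finite by Corollary \ref{Cor:finite}.

Suppose that $\tB_T$ is not of finite type. By (C2), $\A(\tB_T)$ has a seed as in Lemma \ref{Lem:degree}. Define $v\in K_0(T)^*$ by $v(T_i)=-\deg\iota(x_i)$. All Laurent expansions involved have non-negative coefficients, so
\[
\ord_vX_M=-\deg\iota(X_M)\le0
\]
for all reachable $M$. By Lemma \ref{Lem:zero}, $v=0$. Each $z_\rho$ has non-negative degree, and occurs with positive exponent in some $\iota(x_i)$. So every $z_\rho$ has degree zero. But $w_1$ is a Laurent polynomial in the $z_\rho$ with non-negative coefficients. It follows that $\deg w_1=0$, a contradiction. This proves (3).

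Assume (3), and take $\Gamma=\Root(T)$. For each reachable basic maximal rigid object $T''$, choose a sequence of mutations leading to it. Let $\underline z''$ be the corresponding cluster of $\A(\tB_T)$. By Lemma \ref{Lem:monomial}, the elements $\iota(X_{T_i''})$ and the $z_\rho''$ with $\rho$ not simple form a basis of the group of Laurent monomials in $\underline z''$. So the monomials in $\underline z''$ which have non-negative exponents and lie in $\iota(\Q(x))$ form the free commutative monoid on the $\iota(X_{T_i''})$. Hence the set $\underline z''$ determines the set of the $X_{T_i''}$. It therefore determines $T''$, by Theorem \ref{Thm:main}(3). There are finitely many clusters, so (2) holds.

The independence of the type from $T$ follows from Theorem \ref{Thm:matrix}.
\end{proof}

In the cluster tube of rank $n+1$ the hypothesis of Corollary \ref{Cor:BMV} holds \cite{BMV}. Every root becomes simple along a sequence from $T$ to $T[1]$, so all roots are simple, and we recover the type $C_n$ found in \cite{ZZ2}. At the other extreme are the stable categories of curve singularities studied in \cite[Section 4]{BIKR}. There $E\cong E'$ for every mutation, so $\tB_T=0$ and the type is a product of copies of $A_1$.

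\end{document}
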